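\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[top=30mm, left=25mm, right=25mm, bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\begin{document}
\title{\Large\textbf{THE DIAGONAL POSET RAMSEY NUMBERS\\ ARE ALMOST QUADRATIC}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diagonal poset Ramsey number $R(Q_n,Q_n)$ is the least $N$ for which every blue/red colouring of the subsets of an $N$-element set contains a monochromatic induced copy of the Boolean lattice $Q_n$. Axenovich and Walzer proved that it is at most $n^2+2n$.

Lower bounds have been harder to come by. Ivan and Wessels obtained $2.7n-O(1)$, and Gajdzica, Hodor and Micek recently raised this to $\Omega((n/\ln n)^{3/2})$. The latter authors asked where in $[3/2,2]$ the true exponent lies.

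We prove that $R(Q_n,Q_n)=\Omega(n^2/\ln^3 n)$, so the exponent is $2$. Our colouring comes from an increasing function on the hypercube that takes few values, and yet can be changed at every point by adding or by removing a very small number of elements.
\end{abstract}

\section{Introduction}

For finite posets $\mathcal P$ and $\mathcal Q$, the \textit{poset Ramsey number} $R(\mathcal P,\mathcal Q)$ is the least $N$ such that, however the vertices of the hypercube $Q_N$ are coloured blue and red, there is a blue induced copy of $\mathcal P$ or a red induced copy of $\mathcal Q$. The central case is the \textit{diagonal} one, $\mathcal P=\mathcal Q=Q_n$. Axenovich and Walzer \cite{AWa}, who introduced these numbers, proved that
$$2n\leq R(Q_n,Q_n)\leq n^2+2n.$$

The upper bound has since been improved only in lower order terms. The record is $n^2-(1-o(1))n\log_2 n$, due to Axenovich and Winter \cite{AWi}. Lu and Thompson \cite{LT} conjectured that the truth is $o(n^2)$.

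For several years all known lower bounds were linear. Cox and Stolee \cite{CS} obtained $2n+1$ for large $n$, and Bohman and Peng \cite{BP} gave an explicit colouring that achieves this for all $n\geq3$. Winter \cite{W} was the first to improve the leading constant, to $2.02$, and Ivan and Wessels \cite{IW} developed his method to reach $2.7n-O(1)$. Very recently, Gajdzica, Hodor and Micek \cite{GHM} gave the first superlinear bound: for large $n$,
$$R(Q_n,Q_n)>2^{-13}\left(\frac{n}{\ln n}\right)^{3/2}.$$
They asked for the infimum of all $\alpha$ such that $R(Q_n,Q_n)=O(n^\alpha)$. Our main result shows that it is $2$.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$,
$$R(Q_n,Q_n)>\frac{n^2}{6000\ln^3n}.$$
In particular, $R(Q_n,Q_n)=n^{2-o(1)}$.
\end{theorem}

Thus the quadratic upper bound is tight up to a factor of $O(\ln^3 n)$. We do not determine the correct power of the logarithm, and the conjecture of Lu and Thompson remains open. We return to this in the last section.

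We now fix some terminology. We write $[n]=\{1,\dots,n\}$, and $\mathcal Q(X)$ for the poset of all subsets of $X$ under inclusion, so that $Q_n=\mathcal Q([n])$. An \textit{embedding} of one poset into another is a map $\phi$ such that $x\leq y$ holds exactly when $\phi(x)\leq\phi(y)$, and its image is an \textit{induced copy}. A family of subsets of $[N]$ is an \textit{up-set} if it is closed under taking supersets, and a \textit{down-set} if it is closed under taking subsets. A \textit{band of width $d$} is a family of the form $\{P\subseteq[N]:s\leq|P|\leq s+d\}$.

Let $F:Q_N\to\mathbb Z$ be \textit{increasing}, meaning that $F(P)\leq F(P')$ whenever $P\subseteq P'$, and let $m$ and $k$ be positive integers. We call a set $P\in Q_N$
\begin{itemize}
\item \textit{$(m,k)$-rising} for $F$ if every $X\subseteq[N]\setminus P$ with $|X|\geq m$ has a subset $K$ with $|K|\leq k$ and $F(P\cup K)>F(P)$;
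\item \textit{$(m,k)$-falling} for $F$ if every $X\subseteq P$ with $|X|\geq m$ has a subset $K$ with $|K|\leq k$ and $F(P\setminus K)<F(P)$.
\end{itemize}
If every set in $Q_N$ has at least one of these two properties, we say that $F$ is an \textit{$(m,k)$-potential}. Given a potential, we colour the rising sets red and all other sets blue. We can then increase $F$ again and again by moving up inside a red copy of $Q_n$, and decrease it again and again by moving down inside a blue one. If $F$ takes few values, neither copy can exist.

Our proof builds on earlier work in two ways. The idea of cutting $Q_N$ into bands, and forcing a red copy upwards and a blue copy downwards through them, comes from the pivot arguments of Winter \cite{W} and of Ivan and Wessels \cite{IW}, and is also used in \cite{GHM}. Our basic components, which we call \textit{switches}, are random monotone formulas of the type considered by Talagrand \cite{T}. Such formulas were brought to this problem by Gajdzica, Hodor and Micek, and the definition of a switch is close to their properties (p1) and (p2).

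The new ingredient is the way in which the components are combined. In \cite{GHM} the blue part of a band is a union of many random up-sets. A red copy has to be pushed into just one of them, but a blue copy has to be pulled out of all those that it lies in, and balancing these two costs leads to roughly $\sqrt n$ steps per band. Here we attach a set of labels to each up-set, and allow two sets of labels to be merged by entering a further up-set. If two of the largest sets present are far apart, then merging them gives a substantially larger one. If not, then a few labels meet all the largest sets, and we can destroy all of them at once. The logarithm of the largest size therefore behaves as a potential, and a band of width about $n/4$ is crossed in $O(\ln^3n)$ steps.

The paper is organised as follows. In Section 2 we construct the potential on a single band, assuming that a suitable system of switches exists (Lemma~\ref{lem:switches}). In Section 3 we prove that it does. In Section 4 we join the bands together and deduce Theorem~\ref{thm:main}. Finally, in Section 5 we show that our criterion for potentials cannot give more than $O(n^2/\ln n)$, and discuss what remains open.

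\section{A potential for a single band}

Throughout this section and the next, $N\geq10$, $d\geq1$ and $s\geq0$ are integers with $s+d\leq N$, and
$$\mathcal B=\{P\subseteq[N]:s\leq|P|\leq s+d\}.$$
We also set
\begin{equation}\label{eq:parameters}
\ell=\lfloor21\ln N\rfloor,\qquad k=\ell\,\lceil\log_2N\rceil,\qquad J=2+\lfloor\log_{3/2}N\rfloor.
\end{equation}
The aim of this section is the following result.

\begin{theorem}\label{thm:band}
There is an increasing function $f:Q_N\to\{0,1,\dots,J-1\}$ for which every $P\in\mathcal B$ is $(2d,k)$-rising or $(2d,k)$-falling.
\end{theorem}

The function $f$ is assembled from families of two kinds.
\begin{itemize}
\item An \textit{up-switch} is an up-set $\mathcal U\subseteq Q_N$ such that, for every $P\in\mathcal B$ and every $X\subseteq[N]\setminus P$ with $|X|\geq2d$, there is $K\subseteq X$ with $|K|\leq\ell$ and $P\cup K\in\mathcal U$.
\item A \textit{down-switch} is a down-set $\mathcal D\subseteq Q_N$ such that, for every $P\in\mathcal B$ and every $X\subseteq P$ with $|X|\geq2d$, there is $K\subseteq X$ with $|K|\leq\ell$ and $P\setminus K\in\mathcal D$.
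\end{itemize}

Let $\Lambda$ be a set of $N$ \textit{labels}, unrelated to the ground set $[N]$. A \textit{system of switches} consists of an up-switch $\mathcal U_A$ for every non-empty $A\subseteq\Lambda$, and a down-switch $\mathcal D_a$ for every $a\in\Lambda$. Given such a system and a set $P\in Q_N$, let $\mathcal G(P)$ be the smallest family of subsets of $\Lambda$ that obeys the following two rules.
\begin{enumerate}
\item[(G1)] If $a\in\Lambda$ and $P\in\mathcal U_{\{a\}}$, then $\{a\}\in\mathcal G(P)$.
\item[(G2)] If $A,B\in\mathcal G(P)$ and $P\in\mathcal U_{A\cup B}$, then $A\cup B\in\mathcal G(P)$.
\end{enumerate}
We also define the set of labels that are \textit{dead} at $P$ to be
$$Z(P)=\{a\in\Lambda:P\in\mathcal D_a\}.$$
We need a system in which, everywhere in the band, few sets are generated and not every label is dead. The next lemma provides one, and its proof is deferred to Section 3.

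\begin{lemma}\label{lem:switches}
There is a system of switches such that every $P\in\mathcal B$ satisfies:
\begin{enumerate}
\item $|\mathcal G(P)|<N$,
\item $Z(P)\neq\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Fix a system of switches as in Lemma~\ref{lem:switches}. For $P\in Q_N$, let
$$\mathcal A(P)=\{A\in\mathcal G(P):A\cap Z(P)=\emptyset\},$$
and let $f(P)$ be the least integer $j\geq0$ such that $|A|<(3/2)^j$ for all $A\in\mathcal A(P)$. Every member of $\mathcal A(P)$ has size between $1$ and $N$. Hence $f(P)\leq J-1$, and $f(P)=0$ if and only if $\mathcal A(P)$ is empty.

Suppose that $P\subseteq P'$. Since the families $\mathcal U_A$ are up-sets, we have $\mathcal G(P)\subseteq\mathcal G(P')$. Since the families $\mathcal D_a$ are down-sets, we have $Z(P')\subseteq Z(P)$. Thus $\mathcal A(P)\subseteq\mathcal A(P')$, and so $f$ is increasing.

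Now fix $P\in\mathcal B$ and write $j=f(P)$. There are three cases.

\medskip
\noindent\textbf{Case 1: $j=0$.} We show that $P$ is rising. By part 2 of Lemma~\ref{lem:switches}, there is a label $a\notin Z(P)$. Let $X\subseteq[N]\setminus P$ with $|X|\geq2d$. As $\mathcal U_{\{a\}}$ is an up-switch, there is $K\subseteq X$ with $|K|\leq\ell\leq k$ and $P\cup K\in\mathcal U_{\{a\}}$. Then $\{a\}\in\mathcal G(P\cup K)$ by (G1), and $a\notin Z(P\cup K)$. Therefore $\{a\}\in\mathcal A(P\cup K)$, and $f(P\cup K)\geq1$.

\medskip
\noindent\textbf{Case 2: $j\geq1$, and there are $A,B\in\mathcal A(P)$ with $|A\cup B|\geq(3/2)^j$.} Again we show that $P$ is rising. Let $X\subseteq[N]\setminus P$ with $|X|\geq2d$, and choose $K\subseteq X$ with $|K|\leq\ell\leq k$ and $P\cup K\in\mathcal U_{A\cup B}$. Both $A$ and $B$ belong to $\mathcal A(P\cup K)$. Hence $A\cup B$ lies in $\mathcal G(P\cup K)$ by (G2), and it is disjoint from $Z(P\cup K)$. Therefore $A\cup B\in\mathcal A(P\cup K)$, and $f(P\cup K)>j$.

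\medskip
\noindent\textbf{Case 3: $j\geq1$, and $|A\cup B|<(3/2)^j$ for all $A,B\in\mathcal A(P)$.} This time we show that $P$ is falling. Call a member of $\mathcal A(P)$ \textit{large} if it has size at least $(3/2)^{j-1}$. By the minimality of $j$ there is a large set, and we fix one, say $A$. For every large $B$ we have
$$|A\setminus B|=|A\cup B|-|B|<\left(\frac32\right)^j-\left(\frac32\right)^{j-1}=\frac12\left(\frac32\right)^{j-1}\leq\frac{|A|}{2}.$$
So every large set contains more than half of the labels in $A$.

Choose $\lceil\log_2N\rceil$ labels from $A$ uniformly and independently at random. A given large set contains none of them with probability at most $2^{-\lceil\log_2N\rceil}\leq1/N$, and by part 1 of Lemma~\ref{lem:switches} there are fewer than $N$ large sets. Consequently there is a set $I\subseteq A$ with $|I|\leq\lceil\log_2N\rceil$ that meets every large set.

Let $X\subseteq P$ with $|X|\geq2d$. For each $a\in I$, the family $\mathcal D_a$ is a down-switch, so there is $K_a\subseteq X$ with $|K_a|\leq\ell$ and $P\setminus K_a\in\mathcal D_a$. Put $K=\bigcup_{a\in I}K_a$, and note that $|K|\leq k$. Each $\mathcal D_a$ is a down-set, so $I\subseteq Z(P\setminus K)$. Every member of $\mathcal A(P\setminus K)$ is therefore a member of $\mathcal A(P)$ that is disjoint from $I$, and so it is not large. This gives $f(P\setminus K)\leq j-1$, as required.
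\end{proof}

\section{Existence of switches}

We now prove Lemma~\ref{lem:switches}. Recall that we want a system of switches with $|\mathcal G(P)|<N$ and $Z(P)\neq\Lambda$ for every $P\in\mathcal B$.

\begin{proof}[Proof of Lemma~\ref{lem:switches}]
The argument has three steps. We first construct a random up-switch that is unlikely to contain any given set of the band. Taking complements gives a random down-switch with the same property. We then choose all the switches independently, and show that a given set of the band violates the lemma with probability much smaller than $2^{-N}$.

\begin{claim}\label{clm:up}
There is a probability distribution on up-switches $\mathcal U$ such that $\mathbb P[P\in\mathcal U]\leq N^{-3}$ for every $P\in\mathcal B$.
\end{claim}

\begin{proof}
If $s+2d>N$, then no set of size at least $2d$ is disjoint from a member of $\mathcal B$, so the empty family is an up-switch and we are done. Assume therefore that $s+2d\leq N$, and put
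$$w=\left\lceil\frac{5(s+2d)\ln N}{d}\right\rceil,\qquad q=\left(\frac{s+2d}{N}\right)^w,\qquad t=\left\lceil\frac{4N}{q}\right\rceil.$$
Then $q\leq1$, so that $t\leq5N/q$, and
\begin{equation}\label{eq:w}
5\ln N\leq\frac{wd}{s+2d}\leq5\ln N+\frac12.
\end{equation}
Let $T_1,\dots,T_t$ be independent random subsets of $[N]$, each formed by drawing $w$ elements of $[N]$ uniformly and independently, with repetitions allowed. Let $\mathcal V$ be the up-set consisting of all sets that contain at least one $T_i$.

We first show that $\mathcal V$ is an up-switch with probability at least $1/2$. Fix disjoint sets $P',X'\subseteq[N]$ with $|P'|=s$ and $|X'|=2d$. Say that $T_i$ \textit{serves} the pair $(P',X')$ if $T_i\subseteq P'\cup X'$ and $|T_i\cap X'|\leq\ell$. The event $T_i\subseteq P'\cup X'$ has probability $q$. Conditional on it, the $w$ draws are uniform on $P'\cup X'$, so by \eqref{eq:w} the expected number of them that land in $X'$ is at most $10\ln N+1$. By Markov's inequality, with conditional probability at least $1/2$ we have
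$$|T_i\cap X'|\leq20\ln N+2\leq21\ln N,$$
and hence $|T_i\cap X'|\leq\ell$. Thus each $T_i$ serves $(P',X')$ with probability at least $q/2$, and the probability that none does is at most $e^{-tq/2}\leq e^{-2N}$. There are at most $3^N$ pairs $(P',X')$, and $3^Ne^{-2N}<1/2$. So, with probability at least $1/2$, every pair is served.

Suppose that this happens. Let $P\in\mathcal B$ and $X\subseteq[N]\setminus P$ with $|X|\geq2d$. Choose $P'\subseteq P$ of size $s$ and $X'\subseteq X$ of size $2d$, and let $T_i$ serve $(P',X')$. The set $K=T_i\cap X'$ has size at most $\ell$ and satisfies $T_i\subseteq P\cup K$, so $P\cup K\in\mathcal V$. Hence $\mathcal V$ is an up-switch.

Next, fix $P\in\mathcal B$. Since $|P|\leq s+d$, a union bound and \eqref{eq:w} give
$$\mathbb P[P\in\mathcal V]\leq t\left(\frac{s+d}{N}\right)^w\leq5N\left(1-\frac{d}{s+2d}\right)^w\leq5N\exp\left(-\frac{wd}{s+2d}\right)\leq5N^{-4}.$$
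Finally, let $\mathcal U$ be distributed as $\mathcal V$ conditioned on being an up-switch. The conditioning at most doubles the probability of any event, so $\mathbb P[P\in\mathcal U]\leq10N^{-4}\leq N^{-3}$.
\end{proof}

\begin{claim}\label{clm:down}
There is a probability distribution on down-switches $\mathcal D$ such that $\mathbb P[P\in\mathcal D]\leq N^{-3}$ for every $P\in\mathcal B$.
\end{claim}

\begin{proof}
The complements of the members of $\mathcal B$ form the band $\mathcal B'$ of all sets with sizes from $N-s-d$ to $N-s$. Apply Claim~\ref{clm:up} to $\mathcal B'$ to obtain a random up-switch $\mathcal U$ for that band, and let $\mathcal D=\{P:[N]\setminus P\in\mathcal U\}$. This is a down-set, and it contains each $P\in\mathcal B$ with probability at most $N^{-3}$.

If $P\in\mathcal B$ and $X\subseteq P$ with $|X|\geq2d$, then $X$ is disjoint from $[N]\setminus P\in\mathcal B'$. So there is $K\subseteq X$ with $|K|\leq\ell$ and $([N]\setminus P)\cup K\in\mathcal U$, which says exactly that $P\setminus K\in\mathcal D$.
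\end{proof}

Now choose all the switches $\mathcal U_A$ and $\mathcal D_a$ independently, from the distributions given by Claim~\ref{clm:up} and Claim~\ref{clm:down}. There are exponentially many up-switches, so a set $P$ may well lie in a great number of them. However, as long as fewer than $N$ sets have been generated, the rules (G1) and (G2) consult at most $N^2$ of the up-switches.

\begin{claim}\label{clm:few}
For every $P\in\mathcal B$ we have $\mathbb P[|\mathcal G(P)|\geq N]\leq N^{-N}$.
\end{claim}

\begin{proof}
Call a sequence $A_1,\dots,A_N$ of distinct subsets of $\Lambda$ a \textit{derivation} if each term is a singleton or the union of two earlier terms. This notion does not depend on the switches. Given the earlier terms, there are at most $N+\binom N2\leq N^2$ choices for the next one, so there are at most $N^{2N}$ derivations.

The family $\mathcal G(P)$ can be built from the empty family by using (G1) and (G2) to add one new set at a time. If $|\mathcal G(P)|\geq N$, then the first $N$ sets added form a derivation $A_1,\dots,A_N$ with $P\in\mathcal U_{A_i}$ for all $i$. For a fixed derivation these $N$ events are independent, because the sets $A_i$ are distinct, and so they all hold with probability at most $N^{-3N}$. Summing over all derivations gives the bound $N^{2N}N^{-3N}=N^{-N}$.
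\end{proof}

By independence we also have $\mathbb P[Z(P)=\Lambda]\leq N^{-3N}$ for every $P\in\mathcal B$. Together with Claim~\ref{clm:few}, this shows that the probability that some $P\in\mathcal B$ violates one of the two conditions of the lemma is at most
$$2^N\left(N^{-N}+N^{-3N}\right)<1.$$
Hence the required system of switches exists.
\end{proof}

\section{Proof of the main result}

It remains to pass from potentials to colourings, and to join the bands together. We use the standard description of induced copies of $Q_n$ (Theorem 9 in \cite{AWa}), and recall its proof for completeness.

\begin{lemma}[Axenovich--Walzer \cite{AWa}]\label{lem:embedding}
Every induced copy of $Q_n$ in $Q_N$ is the image of an embedding $\phi:\mathcal Q(X)\to Q_N$, where $X\subseteq[N]$ has size $n$ and $\phi(S)\cap X=S$ for all $S\subseteq X$.
\end{lemma}

\begin{proof}
Let the copy be the image of an embedding $\psi:Q_n\to Q_N$. For each $i\in[n]$ we have $\psi(\{i\})\not\subseteq\psi([n]\setminus\{i\})$, so we may pick $x_i\in\psi(\{i\})\setminus\psi([n]\setminus\{i\})$. As $\psi$ preserves inclusion, $x_i\in\psi(I)$ if and only if $i\in I$. In particular the $x_i$ are distinct. Take $X=\{x_1,\dots,x_n\}$ and $\phi(S)=\psi(\{i:x_i\in S\})$.
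\end{proof}

\begin{lemma}\label{lem:criterion}
Suppose that there is an $(m,k)$-potential $F:Q_N\to\{0,1,\dots,H-1\}$, and that $m+kH\leq n$. Then $R(Q_n,Q_n)>N$.
\end{lemma}

\begin{proof}
Colour a set red if it is $(m,k)$-rising for $F$, and blue otherwise. Every blue set is then $(m,k)$-falling. Suppose that there is a monochromatic induced copy of $Q_n$, and let $X$ and $\phi$ be as in Lemma~\ref{lem:embedding}.

Assume first that the copy is red. We construct sets $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_H\subseteq X$ with $|S_i|\leq ik$. Given $S_i$ with $i<H$, the set $X\setminus S_i$ is disjoint from $\phi(S_i)$ and has size at least $n-kH\geq m$. Since $\phi(S_i)$ is rising, there is $K\subseteq X\setminus S_i$ with $|K|\leq k$ and $F(\phi(S_i)\cup K)>F(\phi(S_i))$. Let $S_{i+1}=S_i\cup K$. The set $\phi(S_{i+1})$ contains both $\phi(S_i)$ and $K$, so $F(\phi(S_{i+1}))>F(\phi(S_i))$. Thus $F$ takes $H+1$ different values, which is impossible.

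Assume now that the copy is blue. We construct sets $X=S_0\supseteq S_1\supseteq\dots\supseteq S_H$ with $|S_i|\geq n-ik$. Given $S_i$ with $i<H$, we have $S_i\subseteq\phi(S_i)$ and $|S_i|\geq m$. Since $\phi(S_i)$ is falling, there is $K\subseteq S_i$ with $|K|\leq k$ and $F(\phi(S_i)\setminus K)<F(\phi(S_i))$. Let $S_{i+1}=S_i\setminus K$. The set $\phi(S_{i+1})$ is contained in $\phi(S_i)$, and it is disjoint from $K$ because $\phi(S_{i+1})\cap X=S_{i+1}$. Hence $F(\phi(S_{i+1}))<F(\phi(S_i))$, and again $F$ takes $H+1$ different values, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large, and set
$$d=\left\lfloor\frac n4\right\rfloor,\qquad L=\left\lfloor\frac{n}{1260\ln^3n}\right\rfloor,\qquad N=Ld.$$
Let $\ell$, $k$ and $J$ be as in \eqref{eq:parameters}. We have $10\leq N\leq n^2$. Since $2/\ln2<3$ and $2/\ln(3/2)<5$, for large $n$ we get
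$$\ell\leq42\ln n,\qquad\lceil\log_2N\rceil\leq3\ln n,\qquad J\leq5\ln n.$$
Hence $kJ\leq630\ln^3n$, and so
\begin{equation}\label{eq:budget}
2d+kJL\leq\frac n2+\frac n2=n.
\end{equation}

For each $b\in\{0,1,\dots,L-1\}$, let $f_b:Q_N\to\{0,1,\dots,J-1\}$ be the function given by Theorem~\ref{thm:band} with $s=bd$. For $P\in Q_N$, let $b(P)=\min\{\lfloor|P|/d\rfloor,L-1\}$, so that $b(P)d\leq|P|\leq b(P)d+d$. Define
$$F(P)=J\,b(P)+f_{b(P)}(P).$$
This function takes values in $\{0,1,\dots,JL-1\}$.

We check that $F$ is a $(2d,k)$-potential. Let $P\subseteq P'$, so that $b(P)\leq b(P')$. If $b(P)<b(P')$, then $F(P)<J(b(P)+1)\leq F(P')$. If $b(P)=b(P')=b$, then $F(P')-F(P)=f_b(P')-f_b(P)\geq0$. Thus $F$ is increasing.

Now let $P\in Q_N$ and $b=b(P)$. By Theorem~\ref{thm:band}, $P$ is $(2d,k)$-rising or $(2d,k)$-falling for $f_b$. By the two cases just considered, $f_b(P\cup K)>f_b(P)$ implies $F(P\cup K)>F(P)$, whether or not $b(P\cup K)=b$. In the same way, $f_b(P\setminus K)<f_b(P)$ implies $F(P\setminus K)<F(P)$. Therefore $P$ is also $(2d,k)$-rising or $(2d,k)$-falling for $F$.

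By \eqref{eq:budget}, we may apply Lemma~\ref{lem:criterion} with $m=2d$ and $H=JL$. For large $n$ this gives
$$R(Q_n,Q_n)>N=(1-o(1))\frac{n^2}{5040\ln^3n}>\frac{n^2}{6000\ln^3n}.$$
Combining this with the bound $R(Q_n,Q_n)\leq n^2+2n$ from \cite{AWa}, we obtain $R(Q_n,Q_n)=n^{2-o(1)}$.
\end{proof}

\section{Limitations and future directions}

The three logarithms in Theorem~\ref{thm:main} have separate sources. Entering a switch costs $O(\ln n)$ elements, lowering the potential once takes $O(\ln n)$ switches, and the potential has $O(\ln n)$ values on each band. A more economical construction might save some of these factors. However, no application of Lemma~\ref{lem:criterion} can save all three.

\begin{proposition}\label{prop:limit}
Suppose that there is an $(m,k)$-potential $F:Q_N\to\{0,1,\dots,H-1\}$, and that $m+kH\leq n$. Then $N\leq40n+50n^2/\ln n$.
\end{proposition}

\begin{proof}
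We may assume that $N\geq40n$. Put $\rho=(k/n)^{1/k}$ and $D=\lceil20\rho n\rceil$. Since $1/n\leq\rho\leq1$, we have $D\leq20n$ and $D\leq21\rho n$.

Let $P$ be a rising set with $20n\leq|P|\leq N-20n$. Call $K\subseteq[N]\setminus P$ \textit{useful} if $|K|\leq k$ and $F(P\cup K)>F(P)$. Every subset of $[N]\setminus P$ of size $n$ contains a useful set. Choosing greedily, we see that every subset of size $2n$ contains at least $n/k$ pairwise disjoint useful sets.

Pick a uniformly random subset of $[N]\setminus P$ of size $2n$, and form $W$ by keeping each of its elements independently with probability $\rho$. The probability that $W$ contains no useful set is at most $(1-\rho^k)^{n/k}\leq1/e$. By Markov's inequality, the probability that $|W|>D$ is at most $1/10$. If $|W|\leq D$, extend $W$ uniformly at random to a subset $E$ of $[N]\setminus P$ of size $D$; otherwise let $E$ be a fresh uniformly random subset of $[N]\setminus P$ of size $D$. By symmetry $E$ is uniformly distributed, and $F(P\cup E)>F(P)$ with probability at least $1-1/e-1/10>1/2$.

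If instead $P$ is falling, the same argument inside $P$ shows that removing a uniformly random subset of size $D$ decreases $F$ with probability at least $1/2$. So, if $C_0\subset C_1\subset\dots\subset C_N$ is a uniformly random maximal chain in $Q_N$, then conditioning on $C_i$ gives
$$\mathbb E[F(C_{i+D})-F(C_{i-D})]\geq\frac12\qquad\text{for all }20n\leq i\leq N-20n.$$
Summing over $i=20n,\,20n+2D,\,20n+4D,\dots$ in this range, we obtain $(N-40n)/(4D)\leq H\leq n/k$. Hence $N\leq40n+84n^2\rho/k$. Finally, writing $x=(\ln n)/k$, we have
$$\frac\rho k=\frac{k^{1/k}\,xe^{-x}}{\ln n}\leq\frac{3}{2e\ln n},$$
and the result follows since $126/e<50$.
\end{proof}

In particular, Lemma~\ref{lem:criterion} cannot be used to refute the conjecture of Lu and Thompson \cite{LT} that $R(Q_n,Q_n)=o(n^2)$. Proposition~\ref{prop:limit} does not prove the conjecture either, since a colouring with no monochromatic $Q_n$ need not arise from a potential. It does suggest a quantitative form of it.

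\begin{question}
Is it true that $R(Q_n,Q_n)=O(n^2/\ln n)$?
\end{question}

We close with the off-diagonal numbers. For $m\leq n$ we have $R(Q_m,Q_n)\geq R(Q_m,Q_m)$, so Theorem~\ref{thm:main} gives $R(Q_m,Q_n)=\Omega(m^2/\ln^3m)$. This is superlinear in $n$ as soon as $m\geq n^{1/2+\epsilon}$ for a fixed $\epsilon>0$. The upper bound from \cite{AWa} is $mn+m+n$, so a polynomial gap remains when $m=n^{\beta}$ with $0<\beta<1$. It would be interesting to find the correct exponent in that range as well.

\end{document}
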